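\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\ep}{\epsilon}
\newcommand{\g}{\mathfrak g}
\newcommand{\bz}{\bar\zeta}
\newcommand{\cv}{\mathcal V}
\newcommand{\cp}{\mathcal P}
\newcommand{\ct}{\mathcal T}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\begin{center}
{\large\bf Quantum Radiation from Small Oscillons\\ in Any Potential and Any State}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The comoving frame reduces the evolution of a time-dependent quantum soliton to perturbation theory. It has been argued, using this frame, that a suitably squeezed oscillon does not emit meson pairs. We show that for small oscillons of a scalar field in 1+1 dimensions this is true only in the sine-Gordon model. For every other analytic potential, at leading order in the coupling, every state without incoming mesons radiates with the same power $C\ep^{2\nu-1}$, where $1/\ep$ is the width of the oscillon. We find $\nu$ and $C>0$ in closed form, and $\nu\leq5$ whenever there is a cubic interaction. The result covers the models in which the usual golden rule formula gives zero. One is the $\phi^4$ double well, whose oscillon radiates with power $(50\sqrt5/1701)\,m^2(\ep/m)^9$.
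\end{abstract}

\section{Introduction}

\subsection{Motivation}

Two questions lie behind this paper. The first is whether a quantum oscillon must radiate. In 1+1 dimensions a small classical oscillon of width $1/\ep$ is periodic to all orders in $\ep$, and its energy loss is exponentially small \cite{sk,fodor}. Ref.~\cite{hertzberg} found that the quantum oscillon instead emits meson pairs at a rate which is a power of $\ep$. It identified this with the golden rule rate for several mesons at rest to annihilate into two.

That calculation started from a coherent state, and Ref.~\cite{maybe} argued that the choice of state matters. Ref.~\cite{oe} introduced the comoving frame and suggested that a classically stable periodic solution generically has a quantum state which does not decay by pair emission. Ref.~\cite{long} constructed a squeezed oscillon state which is periodic at leading order in $\ep$. It interpreted the earlier radiation as a transient, and expected no radiation at any order in $\ep$. Ref.~\cite{bem} extended the construction to relativistic modes, through three orders. Most recently, Ref.~\cite{nb} described the quantum lifetime as an open problem and estimated it using worldline instantons in a homogeneous background.

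The second question remains even if one accepts the golden rule. What happens when the annihilation amplitudes vanish? In the $\phi^4$ double well, the tree amplitude for $n$ mesons at rest to become two is zero for every $n\geq3$ \cite{voloshin,smith}, as it is in the sine-Gordon model \cite{akp}. So for the most familiar oscillon the golden rule gives nothing in any channel. We know of no calculation of its quantum radiation at small amplitude.

\subsection{Goals}

We will answer both questions for an arbitrary potential. We work at order $\lambda^0$ in the coupling and to all orders in the asymptotic expansion in $\ep$. This is the approximation in which the absence of radiation was proposed.

For the first question we construct the relativistic Floquet modes to all orders, near the frequencies $2\omega=nm$ which were set aside in Ref.~\cite{bem}. There they mix positive and negative frequencies. The mixing is an operator identity, and so it holds in any state. This is the mechanism which forces a linear amplifier to add noise \cite{caves}.

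For the second question we need the mixing two orders beyond the golden rule, where gradients of the oscillon and amplitudes with two more legs contribute together. We show that their sum is fixed by a single coefficient in the exponential tail of the oscillon, which we evaluate by residues. Tail expansions have long been used for classical breathers \cite{kich}, and the generating function for threshold amplitudes which appears in ours is that of Ref.~\cite{brown}.

\subsection{Summary}

We find that a small oscillon radiates at a finite order in $\ep$ unless the potential is sine-Gordon, and that no squeezing can prevent this. The complete formula is Eq.~(\ref{main}). When the $3\to2$ or $4\to2$ threshold amplitude is nonzero, it is the golden rule rate of Ref.~\cite{hertzberg}, now established for general states. The rate in the degenerate cases and the resulting classification of potentials are, to our knowledge, new.

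The classical solution is constructed in Sec.~\ref{classsec} and its Floquet modes in Sec.~\ref{cosec}. In Sec.~\ref{statesec} we express the radiation of a general state in terms of one function, the pair vertex. We compute this vertex in Sec.~\ref{vertexsec} and assemble the result for a general potential in Sec.~\ref{gensec}.

\section{Classical Oscillon}\label{classsec}

Consider the Hamiltonian
\beq
H=\int dx:\!\left[\frac{\pi^2}{2}+\frac{(\partial_x\phi)^2}{2}+\frac{V(\sqrt\lambda\phi)}{\lambda}\right]\!:\,,\qquad
V(u)=\frac{u^2}{2}+\sum_{j\geq3}\frac{v_j}{j!}u^j,
\eeq
where $V$ is analytic near $0$ and the meson mass is $m=1$. We assume the usual condition for small oscillons \cite{fodor},
\beq
\lambda_F=\frac{5v_3^2}{6}-\frac{v_4}{2}>0 .
\eeq
If $f$ is a classical solution then $F=\sqrt\lambda f$ satisfies $(\partial_t^2-\partial_x^2)F+V'(F)=0$.

\subsection{The Series}\label{seriessec}

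We need the small amplitude expansion \cite{sk,fodor} in a particular form. Define
\beq
\Omega=\sqrt{1-\ep^2},\qquad \zeta=\rho\,\sech(\ep x)e^{i\Omega t},\qquad \rho^2=\frac{\ep^2}{\kappa},\qquad y=\ep\tanh(\ep x),
\eeq
where $\kappa$ is a series in $\ep^2$ to be determined. Then
\beq
\partial_x\zeta=-y\zeta,\qquad \partial_xy=\ep^2-y^2=\kappa\zeta\bz .\label{deriv}
\eeq
We give $\ep$, $y$, $\zeta$ and $\bz$ weight one, so that weight counts powers of $\ep$ at fixed $\ep x$. The part of a function proportional to $e^{ij\Omega t}$ is its harmonic $j$. We claim that, to all orders,
\beq
F=\zeta+\bz+\sum_{i+j\geq2}F_{ij}(\ep^2)\zeta^i\bz^j,\qquad \kappa=\frac{\lambda_F}{2}+O(\ep^2),\label{F}
\eeq
with real $F_{ij}=F_{ji}$.

With $l=i+j$, Eq.~(\ref{deriv}) gives
\beq
(\partial_t^2-\partial_x^2+1)\zeta^i\bz^j=\left[1-(i-j)^2\Omega^2-l^2\ep^2+l(l+1)\kappa\zeta\bz\right]\zeta^i\bz^j .
\eeq
If $|i-j|\neq1$ the bracket is nonzero at weight zero, so $F_{ij}$ is determined by terms of lower weight. For example $F_{20}=v_3/6$ and $F_{11}=-v_3$ at $\ep=0$. The first harmonic of the equation at weight three then gives $2\kappa=\lambda_F$.

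At weight $2M+1\geq5$, the first harmonic of the equation is a combination of $\sech^3,\sech^5,\dots,\sech^{2M+1}$. Add a term $\sech^l$ of weight $2M-1$ to the harmonics $\pm1$ of $F$. Including the change that it induces at weight $2M$, it contributes
\beq
\ep^2\left[(1-l^2)\sech^l+(l(l+1)-6)\sech^{l+2}\right].
\eeq
As $l(l+1)\neq6$ for odd $l$, the terms $l=2M-1,\dots,3,1$ cancel the whole combination, from the top down. The term $l=1$ is a correction to $\rho$, and so to $\kappa$. This proves (\ref{F}).

\subsection{The Tail}\label{tailsec}

At $x\to-\infty$ we may expand in $z=2\rho e^{\ep x+i\Omega t}$ and $\bar z$, using
\beq
\eta=e^{2\ep x}=\frac{\kappa z\bar z}{4\ep^2},\qquad \zeta=\frac{z}{1+\eta},\qquad y=-\ep\frac{1-\eta}{1+\eta}.\label{tail}
\eeq
In the coordinates $s=\ep x+i\Omega t$ and $s_\perp=\Omega x-i\ep t$, the wave operator is $-\partial_s^2-\partial_{s_\perp}^2$. Free waves therefore have the form
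\beq
e^{ws+i\sigma s_\perp},\qquad w^2=1+\sigma^2 .\label{wave}
\eeq
Write $D=z\partial_z$, and let $[z^j]$ denote the coefficient of $z^j$.

The part of $F$ with no $\bar z$ is the unique series $\Phi=z+O(z^2)$ with $D^2\Phi=V'(\Phi)$. It does not depend on $\ep$. Set
\beq
U=V''(\Phi)=1+\sum_{j\geq1}U_jz^j,\qquad K_w=-D^2-2wD+U-1 .
\eeq
The wave (\ref{wave}) multiplied by $\chi_w(z)=\sum_j\chi_{w,j}z^j$ is a linear perturbation of $\Phi$ if $K_w\chi_w=0$. With $\chi_{w,0}=1$, this reads
\beq
j(j+2w)\chi_{w,j}=\sum_{l=1}^jU_l\chi_{w,j-l}.\label{rec}
\eeq
In particular $\bar z$ is itself a free wave, and so
\beq
F=\Phi(z)+\bar z\,\chi_{w_1}(z)+O(\bar z^2),\qquad w_1=-1+2\ep^2 .\label{Ftail}
\eeq

At $w=-n/2$ the recursion (\ref{rec}) meets an obstruction at $j=n$, namely
\beq
A_n=\sum_{l=1}^nU_l\,\chi_{-n/2,\,n-l}=\frac{v_{n+2}}{n!}+\left(\text{polynomial in }v_3,\dots,v_{n+1}\right).\label{An}
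\eeq
Up to a sign and a power of $\lambda$, $n!A_n$ is the tree amplitude for $n$ mesons at rest to become two \cite{voloshin,akp}. The first two that we need are
\beq
A_3=\frac{v_5}{6}+\frac{5v_3(v_3^2-3v_4)}{48},\qquad
A_4=\frac{v_6-v_4^2}{24}-\frac{v_3v_5}{40}+\frac{v_3^2v_4}{72}.
\eeq

\section{The Comoving Frame}\label{cosec}

Ref.~\cite{oe} removes the classical motion from the state using the displacement operator $\exp[-i\int dx\,(f\pi-\dot f\phi)]$. Up to a $c$-number and terms of order $\sqrt\lambda$, what remains evolves with
\beq
H_2'=\frac12\int dx\left[\pi^2+(\partial_x\phi)^2+(1+W)\phi^2\right],\qquad W=V''(F)-1 .
\eeq
The corresponding Heisenberg field satisfies
\beq
(\partial_t^2-\partial_x^2+1+W)\phi=0.\label{lin}
\eeq

\subsection{Floquet Modes}\label{modesec}

We seek solutions $\g=e^{i(kx-\omega t)}u$ of (\ref{lin}), with $k>0$, $\omega=\sqrt{1+k^2}$ and $u$ periodic in time. The equation becomes $(L+W)u=0$, where $L$ acts on the harmonic $u_j$ as
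\beq
L_j=j\Omega(2\omega-j\Omega)-2ik\partial_x-\partial_x^2 .
\eeq
At leading order, $L_j$ is degenerate for $j=0$ and for $j=2\omega$.

Fix an integer $n\geq3$. We parametrize the frequencies near $n/2$ by the total momentum $p$ of a pair,
\beq
\omega+\omega'=n\Omega,\qquad k'-k=p,\qquad \omega'=\sqrt{1+k'^2},
\eeq
and give $p$ weight one. All of these are power series in $\ep$ and $p$, and
\beq
\omega=\frac n2-\frac{k_n}{n}p+\dots,\qquad k=k_n+\dots,\qquad k_n=\frac{\sqrt{n^2-4}}{2}.\label{kin}
\eeq
The two degenerate operators factorize,
\beq
L_0=-\partial_x(\partial_x+2ik),\qquad L_n=-(\partial_x-ip)(\partial_x+ik+ik').
\eeq

Call $u$ \emph{regular} if each $u_j$ is $\zeta^j$, or $\bz^{-j}$ for $j<0$, times a formal power series in $\ep$, $p$ and $y$. By (\ref{deriv}), regular series are closed under products and under $\partial_x$, which raises the weight by one. The potential $W$ is regular and has no term of weight zero.

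\emph{There are a unique regular $u$, with $u_0=1$ at $y=-\ep$, and a unique power series $Q_n(\ep,p)$ such that}
\beq
(L+W)u=Q_n(\ep,p)\,\zeta^n.\label{master}
\eeq

To show this, suppose that $u$ is known below weight $l$. For $j\neq0,n$ we have $L_j=j(n-j)+\dots$, so the equation at weight $l$ determines $u_j$ at weight $l$. Now take the harmonics $0$ and $n$ of the equation at weight $l+1$. The remaining unknown parts of $u$ appear there only as $-2ik_n\partial_xu_0$ and $-2ik_n(\partial_x-ip)u_n$.

Every term in the harmonic $0$ is divisible by $\ep^2-y^2=\kappa\zeta\bz$, and $\partial_x=(\ep^2-y^2)\partial_y$ on $u_0$. So $u_0$ is found by integrating a polynomial in $y$, with the constant fixed at $y=-\ep$. For the harmonic $n$ we use
\beq
(\partial_x-ip)\,y^i\zeta^n=\left[-(n+i)y^{i+1}-{\rm i}\,p\,y^i+i\,\ep^2y^{i-1}\right]\zeta^n ,
\eeq
where in this one formula the imaginary unit on the right is written ${\rm i}$ to distinguish it from the power $i\geq0$. The top coefficient never vanishes. Thus all positive powers of $y$ in the source can be removed, in exactly one way. The remainder is independent of $y$ and defines the next order of $Q_n$. This completes the induction.

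If $2\omega$ is not near an integer, only $j=0$ is degenerate. The same recursion then solves $(L+W)u=0$ to all orders with no remainder.

\subsection{Scattering}\label{scatsec}

Let $p$ be real and of order $\ep$. To obtain a solution of (\ref{lin}) we must cancel the right side of (\ref{master}). At leading order this is done by adding to $u$ the term
\beq
\frac{Q_n\rho^n}{2ik_n}\,e^{ipx+in\Omega t}\int_{-\infty}^xdx'\,e^{-ipx'}\sech^n(\ep x').
\eeq
Its own residual is localized and is removed by iteration. Each iteration gains at least one power of $\ep$, because the degenerate harmonics feed back on themselves at order $\ep^2$ and an integration costs $1/\ep$. The nondegenerate harmonics remain localized. Therefore
\beq
\g\to\begin{cases}e^{i(kx-\omega t)}&x\to-\infty\\ \alpha\,e^{i(kx-\omega t)}+\gamma\,e^{i(k'x+\omega't)}&x\to+\infty\end{cases}\label{asym}
\eeq
where $\alpha=1+O(\ep)$ and, up to corrections of relative order $\ep$,
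\beq
\gamma=\frac{1}{2ik_n}\int dx\,e^{-ipx}\,Q_n(\ep,p)\rho^n\sech^n(\ep x)\equiv\frac{1}{2ik_n}\int dx\,e^{-ipx}\,\cv_n(x).\label{gamma}
\eeq
The last equality defines the \emph{pair vertex} $\cv_n(x)$, which is independent of $p$. Conservation of the time-averaged Klein--Gordon current gives $|\alpha|^2k+|\gamma|^2k'=k$.

No other pairs are produced at any order. Periodicity requires the two frequencies to add up to $n\Omega$, and $n\geq3$ because $2\Omega<2$. So one member of any pair has frequency at least $3\Omega/2$. The modes at such frequencies are those just constructed, together with their images under $x\to-x$ and $t\to-t$. Asymptotically they contain only the waves displayed in (\ref{asym}).

\section{General States}\label{statesec}

\subsection{Incoming and Outgoing Mesons}

For any solution $\g$, the operator $i\int dx\,(\g^*\partial_t\phi-\partial_t\g^*\phi)$ is independent of time. Apply this to a wave packet of the modes (\ref{asym}). At early times the packet has two parts. One is a positive frequency wave arriving from the left, and the other is a negative frequency wave arriving from the right. At late times it is a single positive frequency wave leaving to the right.

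Let $a_\omega$, $c_{\omega'}$ and $b_\omega$ annihilate the corresponding free mesons, with $[a_\omega,a^\dag_{\tilde\omega}]=2\pi\delta(\omega-\tilde\omega)$ and similarly for $b$ and $c$. Equating the early and late expressions gives
\beq
b_\omega=\mu\,a_\omega+\beta\,c^\dag_{\omega'},\qquad \mu=\frac1{\alpha^*},\qquad \beta=-\sqrt{\frac{k'}{k}}\,\frac{\gamma^*}{\alpha^*},\qquad |\mu|^2-|\beta|^2=1.\label{bog}
\eeq
Smearing with a profile $h$ such that $\int\frac{d\omega}{2\pi}|h|^2=1$, we obtain normalized oscillators with
\beq
b=\mu_ha+\beta_hc^\dag,\qquad \beta_h^2=\int\frac{d\omega}{2\pi}|h|^2|\beta|^2,\qquad\mu_h^2=1+\beta_h^2.\label{bogh}
\eeq
Here $a$ and $c$ are measured far from the oscillon, before the packet arrives. Nothing inside the oscillon appears in this identity.

\subsection{Radiated Power}

Let $N_a$, $N_b$ and $N_c$ be the mean occupation numbers in some state, which may be mixed and need not be Gaussian. If the incoming packets are empty, then (\ref{bogh}) gives $N_b=\beta_h^2$. This applies, for example, at late times to a state which differs from the vacuum only near the oscillon, however it is squeezed there.

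Summing over an orthonormal set of packets, the flux of mesons to the right is $\int\frac{d\omega}{2\pi}|\beta|^2$. Each pair contributes one such meson and carries energy $n\Omega$. Using $|d\omega|=k_n|dp|/n$, Eq.~(\ref{gamma}) and Parseval's identity, the power in channel $n$ is, at leading order,
\beq
\cp_n=\frac{1}{2\sqrt{n^2-4}}\int dx\,|\cv_n(x)|^2.\label{power}
\eeq

\subsection{Periodic States}

Now allow incoming mesons. The triangle inequality applied to (\ref{bogh}) gives $\sqrt{N_b}+\mu_h\sqrt{N_a}\geq\beta_h\sqrt{1+N_c}$, and so
\beq
N_a+N_b\geq\frac{\beta_h^2}{2+\beta_h^2}.\label{bound}
\eeq
If $\beta\neq0$, no state is free of both incoming and outgoing mesons. As $\beta$ is small, the two fluxes must add up to at least half of the spontaneous flux. If they balance, each is at least one quarter of it.

This bound is sharp at leading order. Absorb the phases so that $\mu=\cosh r$ and $\beta=\sinh r$. Consider the state annihilated by
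\beq
\cosh\tfrac r2\;a_\omega+\sinh\tfrac r2\;c^\dag_{\omega'}\qquad\text{and}\qquad\cosh\tfrac r2\;c_{\omega'}+\sinh\tfrac r2\;a^\dag_\omega .
\eeq
Its incoming and outgoing occupation numbers are both $\sinh^2(r/2)\simeq|\beta|^2/4$. It describes an oscillon supported by a bath of squeezed mesons which fills all of space.

We can now locate the gap in the argument from periodicity \cite{oe,long}. The operators $a_\omega$ and $c^\dag_{\omega'}$ acquire the same phase in one period. So the conditions defining the state above are periodic, and so are the conditions $a_\omega|\Psi\rangle=c_{\omega'}|\Psi\rangle=0$. But the latter state carries the steady outward flux (\ref{power}). It returns to itself because each outgoing meson is replaced by the next, with energy supplied by the prescribed background $f$. Periodicity under $H_2'$ therefore does not imply the absence of radiation.

\subsection{Errors}

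Our series are asymptotic, so we should state the accuracy of (\ref{bogh}). Truncate $F$ and $\g$ at a high order $K$. Let $h$ be a Gaussian of width $\ep$, smoothly cut off at $|\omega-n\Omega/2|=\sqrt\ep$. The packet then solves (\ref{lin}) at all times up to a residual whose $L^2$ norm is $O(\ep^{K-K_0})$, with $K_0$ fixed.

The mode functions approach (\ref{asym}) exponentially in $\ep|x|$. So, for any $J$, the packet agrees with its free limits up to $O(\ep^J)$ in the energy norm at the times $\pm T$, where $T=C_J\ep^{-1}\ln(1/\ep)$. Since $\partial_tW=O(\ep)$, the energy norm of a solution grows no faster than $e^{C\ep|t|}$. Between $-T$ and $T$ this costs a power of $\ep$ which is independent of $K$. For large $K$, there is thus an exact solution which agrees with the free packets at both ends up to $O(\ep^J)$.

It follows that (\ref{bogh}) holds up to fields at the times $\pm T$, smeared with test functions of norm $O(\ep^J)$. These are negligible if the two-point function, as a form in the energy norm, is bounded by some fixed power of $1/\ep$ during the crossing. This is our only restriction on the state. We have not needed completeness of the Floquet modes, or any particular treatment of the zero modes.

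\section{The Pair Vertex}\label{vertexsec}

It remains to compute $Q_n$. As it is a power series, we are free to evaluate it at imaginary $p$, where it can be read from the tail.

\subsection{At Threshold}\label{threshsec}

Expand $u=u^{(0)}(z)+\bar z\,u^{(1)}(z)+O(\bar z^2)$ using (\ref{tail}). The wave $e^{i(kx-\omega t)}$ has the form (\ref{wave}), with $w$ equal to
\beq
w_2=-\omega\Omega+i\ep k .\label{w2}
\eeq
At order $\bar z^0$, Eq.~(\ref{master}) is
\beq
K_{w_2}u^{(0)}=Q_nz^n,\qquad u^{(0)}(0)=1.\label{zero}
\eeq

Choose $p=-in\ep$. Then $z^ne^{i(kx-\omega t)}$ is proportional to the free wave $e^{i(k'x+\omega't)}$, which requires $w_2=-n/2$. Comparing (\ref{zero}) with (\ref{rec}), we find $Q_n(\ep,-in\ep)=A_n$. In particular $Q_n(0,0)=A_n$, and so
\beq
\cv_n=A_n\rho^n\sech^n(\ep x)+O(\ep^{n+1}).\label{golden}
\eeq
Inserted in (\ref{power}), this is the golden rule. For $v_3=0$ and $n=3$ it reproduces Eq.~(52) of Ref.~\cite{hertzberg}, including the coefficient.

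\subsection{Beyond Threshold}

Now suppose that $A_n=0$. The same argument in the tail at $x\to+\infty$ shows that $Q_n(\ep,in\ep)$ is $A_n$ times the value of $u_0$ at $y=\ep$. So $Q_n$ vanishes on both of the lines $p=\pm in\ep$, and
\beq
Q_n=(p^2+n^2\ep^2)\left(q_n+O(\ep,p)\right)
\eeq
for some constant $q_n$. In (\ref{gamma}) the factor $p^2+n^2\ep^2$ acts on $\sech^n(\ep x)$ as $-\partial_x^2+n^2\ep^2$, producing $n(n+1)\ep^2\sech^{n+2}(\ep x)$. Hence
\beq
\cv_n=B_n\rho^{n+2}\sech^{n+2}(\ep x)+O(\ep^{n+3}),\qquad B_n=n(n+1)\frac{\lambda_F}{2}q_n .\label{next}
\eeq

To find $B_n$, choose $p=-i(n+2)\ep$ and set $M=n+1$. Consider the three free waves $\bar z$, $e^{i(kx-\omega t)}$ and $e^{-i(k'x+\omega't)}$, with parameters $(w_j,\sigma_j)$ for $j=1,2,3$. Their product with $z^M$ is constant, so
\beq
w_1+w_2+w_3=-M,\qquad\sigma_1+\sigma_2+\sigma_3=0 .\label{cons}
\eeq
From (\ref{kin}) and (\ref{w2}),
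\beq
w_{2,3}=-\frac n2\mp\frac{2i\ep k_n}{n}+O(\ep^2).\label{w23}
\eeq

Using (\ref{tail}) and (\ref{Ftail}), the terms of (\ref{master}) linear in $\bar z$ are
\beq
z^MK_{-w_3}\!\left(z^{-M}u^{(1)}\right)+V'''(\Phi)\,\chi_{w_1}u^{(0)}=-\frac{n\kappa Q_n}{4\ep^2}z^M .
\eeq
Multiply by $z^{-M}\chi_{w_3}$ and take the coefficient of $z^0$. Under this pairing the transpose of $K_{-w_3}$ is $K_{w_3}$, which annihilates $\chi_{w_3}$. The first term therefore drops out. On the right $Q_n=-4(n+1)\ep^2q_n+O(\ep^3)$, and we are left with
\beq
[z^M]\;V'''(\Phi)\,\chi_{w_1}u^{(0)}\chi_{w_3}=B_n+O(\ep).
\eeq

We may replace $u^{(0)}$ by $\chi_{w_2}$ here. By (\ref{zero}) their difference begins with the term $-Q_nz^n/(n(n+2w_2))$. This is $O(\ep)$ by (\ref{w23}), and so is the term in $z^{n+1}$. These multiply only the $z^0$ and $z^1$ coefficients of the other factors, which are finite as $\ep\to0$. We conclude that
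\beq
B_n=\lim_{\ep\to0}\ct,\qquad \ct=[z^M]\;V'''(\Phi)\,\chi_{w_1}\chi_{w_2}\chi_{w_3}.\label{overlap}
\eeq

\subsection{Exceptional Potentials}

By (\ref{An}), for given $v_3$ and $v_4$ there is exactly one Taylor series $V_*$ for which $A_n=0$ at all $n\geq3$. We can construct it from a reflectionless potential with two bound states \cite{km}. The link between threshold zeros and reflectionless potentials is from Refs.~\cite{voloshin,akp}, and the reconstruction of a field theory from such a potential is as in Refs.~\cite{by,vach}.

Let
\beq
\tau=1+\tau_1z+\tau_2z^2+\tau_3z^3,\qquad \tau_1=-\frac{v_3}{2},\quad\tau_2=\frac{\lambda_F}{8},\quad\tau_3=\frac{\tau_1\tau_2}{9},
\eeq
and take $U=1-2D^2\ln\tau$. Then $K_w\chi_w=0$ is solved by
\beq
\chi_w=\frac{1+\theta_1\tau_1z+\theta_2\tau_2z^2+\theta_1\theta_2\tau_3z^3}{\tau},\qquad \theta_1=\frac{2w-1}{2w+1},\quad\theta_2=\frac{w-1}{w+1}.\label{jost}
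\eeq
Indeed, if $\mathcal N_i$ are the coefficients of the numerator, the equation is equivalent to $\sum_{i+j=l}(i-j)(i-j+2w)\mathcal N_i\tau_j=0$ for $l=1,\dots,5$, with $\tau_0=1$. These follow by substitution.

Define $\Phi$ and $V_*$ near zero by
\beq
D\Phi=z\chi_1=\frac{z(1+\tau_1z/3)}{\tau},\qquad \Phi(0)=0,\qquad V_*(\Phi)=\frac{(D\Phi)^2}{2}.
\eeq
Differentiating gives $V_*'(\Phi)=D^2\Phi$ and $V_*''(\Phi)=U$. The coefficients $U_1=v_3$ and $U_2=v_3^2/6+v_4/2$ show that $V_*$ has the required cubic and quartic couplings. Finally (\ref{jost}) is finite at $w=-n/2$ for $n\geq3$, so every obstruction $A_n$ vanishes.

For $v_3=0$ one finds $V_*=[1-\cos(\sqrt{2\lambda_F}\,u)]/(2\lambda_F)$, the sine-Gordon potential. For $v_4=v_3^2/3$ one finds the double well.

\subsection{The Overlap}

We now show that for $V=V_*$, $M\geq1$ and any $w_j\neq-1,-\frac12$ obeying (\ref{wave}) and (\ref{cons}),
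\beq
\ct=\frac{3v_3^2-v_4}{8}\left(\frac{v_3}{6}\right)^{M-1}\prod_{j=1}^3\frac{w_j-1}{w_j+\frac12}.\label{T}
\eeq
Both sides are polynomials in $\tau_1$ and $\tau_2$, so we may take these to be generic.

As $V'''(\Phi)=DU/D\Phi$, the overlap $\ct$ is the residue at $z=0$ of the rational form
\beq
z^{-M}\frac{DU}{D\Phi}\chi_{w_1}\chi_{w_2}\chi_{w_3}\frac{dz}{z}=\partial_sU\,\frac{\psi_1\psi_2\psi_3}{\psi_0}\,ds .
\eeq
Here $\psi_j=z^{w_j}\chi_{w_j}$ and $\psi_0=D\Phi$ satisfy $\partial_s^2\psi_j=(U+\sigma_j^2)\psi_j$, with $\sigma_0=0$. There is no pole at infinity, where $DU/D\Phi$ and the $\chi_w$ are bounded. The other poles are the three zeros of $\tau$ and the zero $z_*=-3/\tau_1=6/v_3$ of $D\Phi$.

Let $\delta$ be the distance in $s$ from a zero of $\tau$, so that $U=2\delta^{-2}+e_0+e_1\delta+e_2\delta^2+\dots$. Substituting a Laurent series with a simple pole into the equation for $\psi_j$, one finds $e_1=0$ and
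\beq
\ln(\delta\,\psi_j)={\rm const}-\frac{E_j}{2}\delta^2+d_j\delta^3+\frac{e_2-E_j^2}{4}\delta^4+\dots,\qquad E_j=e_0+\sigma_j^2 .
\eeq
Since $\partial_sU=-4\delta^{-3}+2e_2\delta+\dots$, the constants $d_j$ do not enter the residue and $e_2$ cancels. The residue is proportional to
\beq
\sum_{j=1}^3E_j^2-E_0^2-\frac12\Big(\sum_{j=1}^3E_j-E_0\Big)^2=\sum_{j=1}^3\sigma_j^4-\frac12\Big(\sum_{j=1}^3\sigma_j^2\Big)^2 .
\eeq
This vanishes because $\sigma_1+\sigma_2+\sigma_3=0$. If one of $\psi_1,\psi_2,\psi_3$ has no pole, the residue still vanishes, as it is linear in each of them.

Only $z_*$ remains. With $\xi=3\tau_2/\tau_1^2$, at this point
\beq
\tau=2(\xi-1),\qquad D\tau=D^2\tau=3(\xi-1),\qquad D^3\tau=-3(\xi+1),
\eeq
and therefore
\beq
DU=\frac{3(\xi+1)}{\xi-1},\qquad D^2\Phi=-\frac{z_*}{2(\xi-1)},\qquad\chi_w=\frac{w-1}{w+\frac12}.
\eeq
The residues sum to zero, so $\ct=6(\xi+1)z_*^{-M-1}\prod_j\chi_{w_j}(z_*)$. As $6(\xi+1)/z_*^2=(3v_3^2-v_4)/8$, this is (\ref{T}).

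The limit in (\ref{overlap}) is $w_1\to-1$ and $w_{2},w_3\to-n/2$. We find that $B_n$ is equal to
\beq
B_n^*=\frac{3v_3^2-v_4}{2}\left(\frac{v_3}{6}\right)^n\left(\frac{n+2}{n-1}\right)^2 .\label{B}
\eeq
For an oscillon $3v_3^2-v_4=\frac43v_3^2+2\lambda_F$ is positive. Thus $B_n^*\neq0$ whenever $v_3\neq0$.

More generally, suppose only that $A_3=\dots=A_{n+1}=0$. Then $V$ agrees with $V_*$ through $v_{n+3}$, while $v_{n+4}$ exceeds its value in $V_*$ by $(n+2)!A_{n+2}$. This coupling enters (\ref{overlap}) only through the term $v_{n+4}z^{n+1}/(n+1)!$ in $V'''(\Phi)$, and higher couplings do not enter. So
\beq
B_n=B_n^*+(n+2)A_{n+2}.\label{Bgen}
\eeq

\subsection{The Double Well}

Take $V=u^2(1+u)^2/2$, for which $v_3=6$, $v_4=12$ and $\lambda_F=24$. Eq.~(\ref{B}) gives $B_3=300$.

This can be checked without residues. In this model
\beq
\Phi=\frac{z}{1-z},\qquad V'''=6+12\Phi,\qquad\chi_w=1+\frac{6\Phi}{1+2w}+\frac{6\Phi^2}{(1+w)(1+2w)} .
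\eeq
We need $[z^4]\Phi^j=\binom{3}{j-1}$, together with $w_2+w_3=-3-2\ep^2$ and $(w_2-w_3)^2=-20\ep^2/9+\dots$. As $\ep\to0$, the three terms of $\chi_{w_1}$ contribute $30$, $-792$ and $1062$ to (\ref{overlap}). Their sum is $300$.

The channel $n=3$ dominates. With $\rho^2=\ep^2/12$ and $\int dX\,\sech^{10}X=256/315$, Eq.~(\ref{power}) gives, after restoring the mass,
\beq
\cp=\frac{50\sqrt5}{1701}\,m^2\left(\frac{\ep}{m}\right)^9\left(1+O(\ep/m)\right).\label{dw}
\eeq

\section{A General Potential}\label{gensec}

Let $N$ be the least $n\geq3$ with $A_n\neq0$, and let $N=\infty$ if there is none.

\subsection{The Sine-Gordon Model}

First we check that the sine-Gordon breather is silent. Rescale the field so that $V=1-\cos u$. Then $\rho=2\ep/\Omega$ and $F=4\arctan[(\zeta+\bz)/4]$. The breather's perturbations are known \cite{dhn}. They follow from Hirota's three-soliton solution \cite{hirota},
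\beq
\tan\frac F4=\frac{\eta_1+\eta_2+\eta_3+a_{12}a_{13}a_{23}\eta_1\eta_2\eta_3}{1+\sum_{i<j}a_{ij}\eta_i\eta_j},\qquad a_{ij}=-\tanh^2\frac{\vartheta_i-\vartheta_j}{2},
\eeq
where the $\eta_i$ are free exponential waves with complex rapidities $\vartheta_i$.

Choose $\eta_1=z/4$ and $\eta_2=\bar z/4$, and linearize in $\eta_3\propto e^{i(kx-\omega t)}$. This yields
\beq
u=\frac{1+(a_+a_--1)\frac{\ep+y}{2\ep}-\frac1{16}(\zeta+\bz)(a_+\zeta+a_-\bz)}{1+\frac1{16}(\zeta+\bz)^2},\qquad a_\pm=\frac{1\pm\omega\Omega-i\ep k}{1\mp\omega\Omega+i\ep k}.
\eeq
Since $a_+a_--1$ is divisible by $\ep$, this $u$ is regular, and it solves (\ref{master}) with no source. By uniqueness, $Q_n=0$ to all orders for every $n$.

\subsection{No Cubic Interaction}

Next let $v_3=0$ and let $N$ be finite. Then $V_*$ is sine-Gordon and $V''-V_*''=A_Nu^N+O(u^{N+1})$. We mark the sine-Gordon quantities with a star.

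The difference of the potentials enters the classical equation at weight $N+1$. By Sec.~\ref{seriessec}, $F-F_*$ has weight at least $N-1$, and below weight $N+1$ it contains only the harmonics $\pm1$. As $v_3=0$, it follows that $W-W_*$ begins at weight $N$. At that weight it equals $A_N(\zeta+\bz)^N$ plus terms in the harmonics $0$ and $\pm2$.

Subtracting the two copies of (\ref{master}) gives
\beq
(L+W_*)(u-u_*)=Q_n\zeta^n-(W-W_*)u .
\eeq
The recursion of Sec.~\ref{modesec} shows that $u-u_*$ has weight at least $N-1$, while $W_*$ has weight at least two. Through weight $N$, the harmonic $n$ of the left side is therefore $-2ik_n(\partial_x-ip)(u-u_*)_n$. Its Fourier transform at momentum $p$ vanishes. So $\cv_n$ is the harmonic $n$ of $A_N(\zeta+\bz)^N$,
\beq
\cv_n=\binom{N}{(N-n)/2}A_N\,\rho^N\sech^N(\ep x)+O(\ep^{N+1}),\label{nocubic}
\eeq
where the binomial is zero unless $N-n$ is even and nonnegative.

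\subsection{The Result}

Finally let $v_3\neq0$. By (\ref{golden}) and (\ref{next}), the vertex $\cv_n$ is of order $\ep^n$ if $A_n\neq0$, and is $O(\ep^{n+2})$ otherwise. If $N$ is $3$ or $4$, the channel $n=N$ alone dominates. If $N\geq5$, only two channels can contribute at order $\ep^5$. The channel $n=5$ has coefficient $A_5$, and by (\ref{Bgen}) the channel $n=3$ has coefficient $B_3^*+5A_5$. These cannot both vanish, because $B_3^*\neq0$.

Combining this with (\ref{power}) and (\ref{nocubic}), we arrive at our main result. Define
\beq
\nu=\begin{cases}N&v_3=0\\ \min(N,5)&v_3\neq0 .\end{cases}
\eeq
\emph{The exponent $\nu$ is infinite only for the sine-Gordon potential, and then no pairs are emitted at any order in $\ep$. For every other analytic potential with $\lambda_F>0$, a small oscillon with no incoming mesons emits pairs, at order $\lambda^0$, with power}
\beq
\cp=\frac{4^{\nu-1}[(\nu-1)!]^2}{(2\nu-1)!}\left(\frac{2}{\lambda_F}\right)^{\nu}\sum_n\frac{C_n^2}{\sqrt{n^2-4}}\;\ep^{2\nu-1}\,\big(1+O(\ep)\big).\label{main}
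\eeq
\emph{The sum runs over $n=\nu,\nu-2,\dots$ with $n\geq3$, and}
\beq
C_n=\binom{\nu}{(\nu-n)/2}A_\nu+\delta_{\nu5}\,\delta_{n3}\,\frac{25\,v_3^3\,(3v_3^2-v_4)}{1728}.
\eeq
\emph{The sum is strictly positive. The power is the same in all such states, subject to the bound on fluctuations in Sec.~\ref{statesec}. A state in which the incoming and outgoing fluxes balance needs at least one quarter of this power to be supplied from infinity.}

In particular, if there is a cubic interaction then no tuning of the higher couplings reduces the power below order $\ep^9$.

\section{Remarks}

Our result is compatible with the explicit modes of Refs.~\cite{long,bem}. For the even potentials of Ref.~\cite{bem} the mixing first enters the mode equation at order $\ep^4$, just beyond the order treated there. What fails is the extrapolation to all orders, and with it the interpretation of the radiation of Ref.~\cite{hertzberg} as a transient. The general suggestion of Ref.~\cite{oe} fails for a simple reason. A classical wave packet is amplified once, by the factor $|\mu|$, and then leaves, so the mixing (\ref{bog}) is not a classical instability. Vacuum fluctuations, however, never stop arriving.

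We have computed the power on a fixed background. One may estimate a lifetime by assuming that the oscillon shrinks adiabatically, although we have not derived this backreaction. The classical energy is $8\ep/(\lambda\lambda_F)$ at leading order, so energy balance gives a lifetime of order $1/(\lambda\ep^{2\nu-2})$. For the double well, normalized as above, Eq.~(\ref{dw}) gives
\beq
\ep(t)^{-8}=\ep(0)^{-8}+\frac{400\sqrt5}{567}\,\lambda t .
\eeq

Two effects limit the range of couplings in which (\ref{main}) is the dominant loss. Classical radiation is exponentially small in $1/\ep$ but is enhanced by $1/\lambda$. Loop corrections may lift a vanishing $A_n$ at order $\lambda$, which would compete with (\ref{dw}) when $\lambda\sim\ep^2$. We therefore expect our formula to apply when $\lambda$ is smaller than a suitable power of $\ep$ but is not exponentially small. The higher terms of the comoving Hamiltonian provide a way to study this crossover.

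\end{document}
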